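\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\fsl}{\mathrm{sl}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\fsp}{\mathrm{sp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}[section]

\begin{document}

\title[Branching laws for arbitrary embeddings]{Branching laws for tensor modules along arbitrary embeddings of classical locally finite Lie algebras}
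\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g'\subset\g$ be an embedding between two of the Lie algebras $\gl(\infty)$, $\fsl(\infty)$, $\so(\infty)$, $\fsp(\infty)$. We determine the socle filtration over $\g'$ of every simple tensor $\g$-module, with no hypothesis on the embedding. This removes the assumption of general tensor type from Hristova's branching laws and covers all embeddings of $\gl(\infty)$. The generating function of the layers is a product of two factors. The first is given by Littlewood--Richardson coefficients. The second always reduces to finite-dimensional linear algebra. We evaluate it by classical characters for split embeddings, and by Kirillov--Reshetikhin configurations for a family of non-split ones.
\end{abstract}

\maketitle

\section{Introduction}

For the Lie algebras $\gl(\infty)$, $\fsl(\infty)$, $\so(\infty)$ and $\fsp(\infty)$, the simple tensor modules of \cite{PSt} take the place of the simple finite-dimensional modules. The restriction of such a module to a subalgebra $\g'$ of the same class is usually not semisimple. A branching law in this setting is therefore a description of the socle filtration of the restriction.

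Dimitrov and Penkov \cite{DP} found the structure of the natural module over a simple infinite-dimensional subalgebra. Hristova \cite{H} says that an embedding is of \emph{general tensor type} if the natural and conatural modules have this structure. Her main theorem \cite[Theorem 3.4]{H} reduces the branching problem for such embeddings to three special types, which she then computes. Every embedding of a simple $\g'$ is covered, but most embeddings of $\gl(\infty)$ are not. Related work deals with other restrictions. Sam and Snowden \cite{SS} obtain composition multiplicities for the standard symmetric pairs, and Chirvasitu \cite{C} and Penkov and Tsanov \cite{PT} compute socle filtrations over Mackey Lie algebras. We know of no treatment of the remaining embeddings of $\gl(\infty)$.

In this paper we treat all embeddings. An embedding of $\gl(\infty)$ has the form $x\mapsto\varphi_0(x)+\tr(x)Z$, where $\varphi_0$ is determined by the restriction to $\fsl(\infty)$, and $Z$ is any element of $\g$ commuting with $\fsl(\infty)$. General tensor type means $Z^2=0$, and the arguments of \cite{H} require $Z=0$. We allow $Z$ to have arbitrary eigenvalues and Jordan blocks. For $Z=0$ we recover the reduction theorem of \cite{H} and correct one of its three explicit laws. We use dual pairs, in the manner of Howe, Tan and Willenbring \cite{HTW}, to handle all pairs $\g',\g$ at once.

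Section 2 collects the results that we quote. In Section 3 we describe the socle filtration by explicit kernels (Theorem \ref{socle}) and prove the main result, Theorem \ref{main}, a product formula for its layers. Section 4 evaluates the factor that depends on $Z$. Theorem \ref{split} gives a closed form for \emph{split} embeddings, which include all those with $Z$ semisimple. Proposition \ref{finite} reduces the general case to finite dimension. Theorem \ref{fermi} then gives a closed form, in a stable range, when certain Jordan blocks have equal size. For the other non-split embeddings this factor is expressed through ranks of explicit finite matrices, and we do not have a combinatorial rule for these ranks. The Appendix lists the data for each pair $\g',\g$.

\section{Preliminaries}

\subsection{The classical locally finite Lie algebras}

We work over $\CC$. Let $\g$ be $\gl(V,V_*)$, $\so(V)$ or $\fsp(V)$, with $V$ and $V_*$ of countable dimension. We regard an embedding into $\fsl(V,V_*)$ as an embedding into $\gl(V,V_*)$, since the two algebras have the same simple tensor modules. The subalgebra $\g'$ may be of any of the four types, and its data carry a prime. We call $\gl$ and $\fsl$ \emph{linear}.

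If $\g$ is linear, put $W=V\oplus V_*$, with the symmetric form that extends the pairing and makes $V$ and $V_*$ isotropic. Otherwise put $W=V$. Then $\g$ is spanned by the skew operators
\[
p\wedge q:\ w\mapsto \la w,q\ra p-\la p,w\ra q ,
\]
where $p\in V$, $q\in V_*$ in the linear case. In that case all subspaces and quotients $X$ of $W$ are taken compatible with $V\oplus V_*$, and we write $X=X^+\oplus X^-$.

A \emph{label} $\lambda$ is a partition, or a pair $(\lambda^+,\lambda^-)$ of partitions in the linear case. We write $S_\lambda$ for Schur functors and $c^\lambda_{\mu\nu}$, $c^\lambda_{\pi\rho\sigma}$ for Littlewood--Richardson coefficients. For pairs, $S_\lambda X=S_{\lambda^+}X^+\otimes S_{\lambda^-}X^-$, sizes add, and the coefficients multiply. Let $V_\lambda\subset S_\lambda W$ be the joint kernel of all contractions.

\begin{thm}[{\cite[Sections 2--4]{PSt}}]\label{PS}
The modules $V_\lambda$ are simple and pairwise non-isomorphic over $[\g,\g]$. The socle of $V^{\otimes p}\otimes V_*^{\otimes q}$ over $[\g,\g]$, where $q=0$ unless $\g$ is linear, is the joint kernel of all contractions. It is a direct sum of modules $V_\lambda$.
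\end{thm}

\begin{thm}[{\cite[Proposition 4.2]{DP}}]\label{DP}
Let $\s\subset\g$ be isomorphic to $\fsl(\infty)$, $\so(\infty)$ or $\fsp(\infty)$. Then $\soc_\s W$ is the direct sum of a trivial module and finitely many natural and conatural $\s$-modules, and $W/\soc_\s W$ is trivial.
\end{thm}

We write $\soc^{(1)}\subset\soc^{(2)}\subset\cdots$ for the socle filtration and $\overline{\soc}^{(r)}$ for its layers. It is compatible with direct sums and with passing to submodules.

The filtration \emph{defined by} a commuting family of operators has as its $r$-th term the joint kernel of all products of $r+1$ members. It depends only on the ideal that the family generates in a commutative algebra of operators. All our filtrations are exhaustive and vanish in negative degrees. If two families define filtrations $X_i$ of $X$ and $Y_j$ of $Y$, then their union defines the filtration
\begin{equation}\label{tensor}
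(X\otimes Y)_r=\bigcap_{i+j=r+1}(X_{i-1}\otimes Y+X\otimes Y_{j-1})=\sum_{i+j=r}X_i\otimes Y_j .
\end{equation}
The second equality is seen by choosing gradings that split the two filtrations.

\subsection{Some finite-dimensional results}

Fix a finite-dimensional space $E$, and put $H=GL(E)$ and $\cP(X)=\Sym(X\otimes E)$. In the linear case $E=E^+\oplus E^-$ and $H=GL(E^+)\times GL(E^-)$, and $X\otimes E$ stands for $X^+\otimes E^+\oplus X^-\otimes E^-$. Thus $\cP(X)=\bigoplus_\lambda S_\lambda X\otimes S_\lambda E$. To study $V_\lambda$ we may use any $E$ with $S_\lambda E\ne0$.

A functional $f$ on $X$ gives the derivatives $\partial_{f\otimes\xi}$ of $\cP(X)$, for $\xi\in E^*$. A bilinear form $\beta$ on $X$ gives the operators
\[
\prod_k (x_k\otimes e_k)\longmapsto\sum_{i\ne j}\beta(x_i,x_j)\xi(e_i)\xi'(e_j)\prod_{k\neq i,j}(x_k\otimes e_k),\qquad \xi,\xi'\in E^*.
\]
We denote these families by $\partial_f$ and $\Delta^\beta$. On symmetric tensors they amount to applying $f$ to one tensor factor, or $\beta$ to two. For $\beta=\la\cdot,\cdot\ra$ we call the $\Delta^\beta$ the \emph{Laplacians}. They are parametrized by $Q^*$, where
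\[
Q=E^+\otimes E^-,\quad S^2E,\quad \Lambda^2E\qquad\text{for $\g$ linear, orthogonal, symplectic.}
\]
Their joint kernel is denoted by $\cH(X)$. Hence $\cH(W)=\bigoplus_\lambda V_\lambda\otimes S_\lambda E$.

\begin{prop}[see {\cite[Section 3.1]{HTW}}]\label{howe}
Let $Y$ be finite-dimensional and non-degenerate.
\begin{itemize}
\item[(i)] We have $\cH(Y)=\bigoplus_\kappa Y_\kappa\otimes S_\kappa E$. The non-zero $Y_\kappa$ are simple and pairwise non-isomorphic over $GL(Y^+)$, $O(Y)$ or $Sp(Y)$, respectively.
\item[(ii)] If $\dim Y\ge2\dim E$, there is an $H$-isomorphism $\cP(Y)\cong\cH(Y)\otimes\Sym Q$ under which the Laplacians become the partial derivatives of the second factor.
\end{itemize}
\end{prop}

Part (ii) is the graded dual of the freeness of $\Sym((Y\otimes E)^*)$ over $\Sym Q^*$. By (i), a non-zero homogeneous element of isotypic type $Y_\kappa$ is harmonic exactly when its degree is $|\kappa|$. So if its degree is $|\kappa|+2j$, it lies in the $j$-th term of the filtration defined by the Laplacians and in no earlier term.

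Let $C_p$ be the simple $\fsl(2)$-module of dimension $p+1$, with $C_p=0$ for $p<0$. Let $\Lambda$ be a partition and $\tau^0$ a composition of $|\Lambda|$. A \emph{configuration} is a sequence $\tau=(\tau^1,\tau^2,\dots)$ of partitions with $|\tau^c|=\Lambda_{c+1}+\Lambda_{c+2}+\cdots$. Let $k^c_a$ be the number of parts of $\tau^c$ equal to $a$, and put
\begin{gather*}
|\tau^c|_a=\sum_i\min(a,\tau^c_i),\qquad p_a^c=|\tau^{c-1}|_a-2|\tau^c|_a+|\tau^{c+1}|_a,\\
D_\tau=\bigotimes_{c,a\ge1}S^{k^c_a}(C_{p^c_a}).
\end{gather*}

\begin{prop}[Kirillov--Reshetikhin; see {\cite[Proposition 1]{K}}, \cite{KSS}]\label{KR}
The number of semistandard tableaux of shape $\Lambda$ and content $\tau^0$ is $\sum_\tau\dim D_\tau$.
\end{prop}

The sum is usually taken over the $\tau$ with all $p^c_a\ge0$. These are exactly the $\tau$ with $D_\tau\neq0$. Indeed, $a\mapsto p^c_a$ is concave away from the parts of $\tau^c$, vanishes at $0$, and equals $\Lambda_c-\Lambda_{c+1}\ge0$ for large $a$.

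\section{Arbitrary embeddings}

Fix an embedding $\g'\subset\g$ and put
\[
\s=[\g',\g'],\qquad W_0=\s W,\qquad A=W^{\s}=W_0^\perp .
\]
Since $\s$ is perfect, Theorem \ref{DP} shows that $W_0$ is a finite sum of natural and conatural modules. Hence $W_0\cap A=0$, and $W_0$ is non-degenerate. We view $A$ as a subspace of $N=W/W_0$ and put $B=N/A$.

The only invariant pairings among the natural and conatural modules are the multiples of the defining one. So there is a finite-dimensional space $K$ such that $W_0=K\otimes V'\oplus K^*\otimes V'_*$ if $\g'$ is linear, and $W_0=K\otimes V'$, with a non-degenerate form on $K$, otherwise. In particular every invariant bilinear form on $W_0$ can be written as $\la\theta u,w\ra=\la u,\theta^*w\ra$ with $\theta,\theta^*\in\End_\s W_0$. A finite-dimensional non-degenerate subspace of $W'$ determines one of $W_0$, which is stable under $\End_\s W_0$. We call such subspaces of $W_0$ \emph{standard}.

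\begin{prop}\label{structure}
Let $\g'=\gl(V',V'_*)$. There is a homomorphism $\varphi_0:\g'\to\g$ with $\varphi_0(\g')W\subset W_0$ that induces the natural action on $W_0$, and there is $Z\in\g$ with $ZW\subset A$ and $ZW_0=0$, such that
\[
x=\varphi_0(x)+\tr(x)Z\qquad (x\in\g').
\]
Every $Z\in\g$ with $ZW\subset A$ defines an embedding in this way. The $\g'$-submodules of $W^{\otimes d}$ are its $Z$-stable $\s$-submodules.
\end{prop}

\begin{proof}
Take dual bases $k_i$, $k_i^*$ of $K$, $K^*$, and put
\[
\varphi_0(v\otimes v^*)=\sum_i(k_i\otimes v)\wedge(k_i^*\otimes v^*).
\]
A skew operator that kills $W_0$ has image in $A$, so it vanishes if its image also lies in $W_0$. Therefore $\varphi_0$ is a homomorphism and is the identity on $\s$. It follows that $x-\varphi_0(x)=\tr(x)Z$ for some $Z\in\g$ commuting with $\s$. The $\s$-module $ZW$ is finite-dimensional, hence trivial, and $ZW_0=\s ZW=0$. Conversely, if $ZW\subset A$, then $Z\varphi_0(x)=\varphi_0(x)Z=0$, so the formula defines an embedding.

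Let $u\in X^{\otimes d}$ with $X\subset W$ finite-dimensional. Subspaces of finite codimension in $V'$ and $V'_*$ cannot be orthogonal. So we can choose $y=v\otimes v^*$ of trace $1$ with $K\otimes v$ and $K^*\otimes v^*$ orthogonal to $X$. Then $\varphi_0(y)u=0$ and $yu=Zu$. Since $\g'=\s\oplus\CC y$, the last assertion follows.
\end{proof}

If $\g'$ is simple we put $Z=0$. Let $Z=Z_{\rm ss}+n$ be the Jordan decomposition. Both parts lie in $\g$ and have image in $A$. Let $\CC_\chi$ be the one-dimensional module $x\mapsto\chi\tr x$.

Choose a $Z$-invariant form $\gamma$ on $N$, of the same kind as the form on $W$, that extends the form on $A$. For instance, restrict $\la\cdot,\cdot\ra$ to a complement of $W_0$ containing $A$. The operators $\partial_f$ $(f\in B^*)$, $\Delta^\gamma$ and $n$ on $\cP(N)$ commute with each other and with $Z$.

\begin{df}
Let $G$ be the filtration of $\cP(N)$ defined by these operators. It induces a filtration of each $S_\mu N$. Writing a subscript $\chi$ for the $\chi$-eigenspace of $Z$, put
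\[
P_\mu(t,z)=\sum_{j,\chi}\dim\,(G_jS_\mu N/G_{j-1}S_\mu N)_\chi\ t^jz^\chi .
\]
\end{df}

Coefficients may be infinite, and $0\cdot\infty=0$. The filtration does not depend on $\gamma$. Indeed, on a finite-dimensional subspace two choices differ by a sum of forms $f\otimes f'$ and $f'\otimes f$ with $f\in B^*$. So the filtration $F$ defined by the $\partial_f$ and $\Delta^\gamma$ alone is independent of $\gamma$, and
\begin{equation}\label{G}
G_r=\{u\mid n^ju\in F_{r-j}\text{ for all }j\ge0\}.
\end{equation}

Next, write $W_0\otimes E=W'\otimes E'$. This defines an $H$-module $E'$, which serves as the auxiliary space for $\g'$ and gives $Q'$ and $\cH'(W')$. The Laplacians of $W_0$ are combinations of those of $W'$, so we have a surjection $Q'\to Q$. Let $R$ be its kernel, and put
\[
M_{\nu\alpha}(t)=\sum_{i\geq 0}\,[S_\alpha E'\otimes S^iR:S_\nu E]\ t^i .
\]
The modules $E'$ and $R$ are listed in the Appendix. We can now state the main theorem.

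\begin{thm}\label{main}
Let $\g'\subset\g$ be any embedding of classical locally finite Lie algebras. Every simple tensor module $V_\lambda$ has finite Loewy length over $\g'$, its layers are direct sums of modules $V'_\alpha\otimes\CC_\chi$, and
\[
\sum_{r,\chi}\big[\,\overline{\soc}^{(r+1)}_{\g'}V_\lambda:V'_\alpha\otimes\CC_\chi\big]\,t^rz^\chi=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,M_{\nu\alpha}(t)\,P_\mu(t,z).
\]
\end{thm}

To prepare the proof we first find the filtration itself. Call a bilinear form $\beta$ on $W$ \emph{admissible} if it vanishes whenever one argument lies in $A$, and if for some $\theta\in\End_\s W_0$
\[
\beta(u,w)=\la\theta u,w\ra,\qquad\beta(w,u)=\la w,\theta^*u\ra\qquad(u\in W_0,\ w\in W).
\]
Every invariant form on $W_0$ has an admissible extension, unique up to a form on $B$. An \emph{operation of the first kind} applies a functional in $B^*$ to one factor of a tensor. An \emph{operation of the second kind} contracts two factors by an admissible form. These are variants of the maps used in \cite[Section 3]{H}. Let $F_r\subset W^{\otimes d}$ be the joint kernel of all composites of $r+1$ operations, and define $G_r$ by (\ref{G}).

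\begin{thm}\label{socle}
We have $\soc^{(r+1)}_\s W^{\otimes d}=F_r$ and $\soc^{(r+1)}_{\g'}W^{\otimes d}=G_r$.
\end{thm}

\begin{proof}
Let $x\in\s$. Operations of the first kind commute with $x$. If $\beta$ is admissible, then $\beta(xu,w)+\beta(u,xw)$ vanishes when $u$ or $w$ lies in $W_0\oplus A$, so it is a form on $B$. On a given tensor, contraction by such a form is a finite sum of composites of two operations of the first kind. Hence:
\begin{itemize}
\item[$(*)$] If $\omega$ is a composite of $r$ operations, $j$ of them of the first kind, then $x\omega u-\omega xu$ is a sum of terms $\omega'u$, where $\omega'$ is a composite of $r+1$ operations, $j+2$ of them of the first kind.
\end{itemize}

\emph{Step 1: the layers of $F$ are semisimple.} By $(*)$ each $F_r$ is an $\s$-submodule, and a composite of $r$ operations maps it homomorphically into the term $F_0$ of a lower tensor power. The joint kernel of the operations of the first kind is $(W_0\oplus A)^{\otimes d}$, a direct sum of mixed tensor powers of $V'$ and $V'_*$. By Theorem \ref{PS}, $F_0$ is the socle of this module. A cyclic submodule of $F_r$ lies in $(W_0+X)^{\otimes d}$ with $\dim X<\infty$, and there the composites span a finite-dimensional space. So its image in $F_r/F_{r-1}$ embeds in a finite sum of modules $F_0$. Thus $F_r/F_{r-1}$ is a sum of simple tensor modules. Also $F_d=W^{\otimes d}$.

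\emph{Step 2: $\soc_\s W^{\otimes d}=F_0$.} Let $u$ lie in a simple submodule, which is a tensor module by Step 1. Then $u$ is killed by the simple subalgebra $\mathfrak t\subset\s$ attached to the orthogonal complement of some finite-dimensional non-degenerate subspace of $W'$. Let $Y\subset W_0$ be the corresponding standard subspace, so that $W_0=Y\oplus\mathfrak tW_0$ is an orthogonal sum. The smallest subspace $X$ with $u\in X^{\otimes d}$ is finite-dimensional and $\mathfrak t$-stable. Hence $\mathfrak tX=0$ and $X\subset(\mathfrak tW_0)^\perp=Y\oplus A$. So the socle lies in $(W_0\oplus A)^{\otimes d}$ and equals $F_0$.

\emph{Step 3: the higher terms.} Let $S/F_{r-1}$ be a simple submodule of $W^{\otimes d}/F_{r-1}$. Let $m$ be minimal with $S\subset F_m$, and suppose $m>r$. Among the composites of $m$ operations that do not vanish on $S$, choose one with the largest number $j$ of operations of the first kind. Write it as $\eta\omega$, where $\eta$ is the last operation. The terms $\omega'$ in $(*)$ have length $m$ and at least $j+1$ operations of the first kind, so they vanish on $S$. Thus $\omega|_S$ is a homomorphism. It kills $F_{r-1}$, since $m-1\ge r$. So $\omega S$ is simple, and Step 2 gives $\eta\omega S=0$, a contradiction. Hence $S\subset F_r$, and the first assertion follows by induction.

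\emph{Step 4: passing to $\g'$.} A subquotient of $W^{\otimes d}$ is semisimple over $\g'$ if and only if it is semisimple over $\s$ and killed by $n$. Indeed, in a simple subquotient the $\s$-socle and $\ker n$ are non-zero submodules by Proposition \ref{structure}. For the converse, decompose into eigenspaces of $Z$. It follows that $\soc_{\g'}^{(r+1)}\subset F_r$ and $n\,\soc_{\g'}^{(r+1)}\subset\soc_{\g'}^{(r)}$, so $\soc_{\g'}^{(r+1)}\subset G_r$. On the other hand $n$ kills $G_r/G_{r-1}$, and $u\mapsto(n^ju)_j$ embeds this quotient in $\bigoplus_jF_{r-j}/F_{r-j-1}$. So it is semisimple, which gives the opposite inclusion.
\end{proof}

Since $nW\subset A$, the operator $n$ commutes with all operations. So the socle filtration of $\cP(W)$ over $\g'$ is the filtration $G$ defined by the $\partial_f$ $(f\in B^*)$, the $\Delta^\beta$ ($\beta$ admissible), and $n$.

\begin{prop}\label{W0}
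As a module over $\g'$ and $H$,
\[
G_i\cH(W_0)/G_{i-1}\cH(W_0)\cong\bigoplus_\alpha V'_\alpha\otimes S_\alpha E'\otimes S^iR .
\]
\end{prop}

\begin{proof}
On $\cP(W_0)=\Sym(W'\otimes E')$ the operators $\partial_f$ and $n$ vanish, and the $\Delta^\beta$ span the Laplacians $Q'^*$ of $W'$. Applying $i$ of them gives an equivariant map
\[
G_i\cH(W_0)\to\Hom\big(S^i(Q'^*/Q^*),\cH'(W')\big)=\cH'(W')\otimes S^iR
\]
with kernel $G_{i-1}\cH(W_0)$. By Proposition \ref{howe}(ii) the corresponding map is onto for every large finite-dimensional non-degenerate subspace of $W'$. Hence it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Filter $\cP(W)$ by the subspaces $\cP(W_0)\cdot\cP^{\le p}(W)$. The associated graded module over $\g'$ and $H$ is $\cP(W_0)\otimes\cP(N)$, where $x$ acts on $N$ as $\tr(x)Z$. We claim that
\begin{equation}\label{claim}
\gr G_r\cH(W)=\sum_{i+j=r}G_i\cH(W_0)\otimes G_j\cP(N).
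\end{equation}

Choose a complement $\tilde N\supset A$ of $W_0$, and let $\gamma$ be the resulting form on $N$, pulled back to $W$. Then $\la\cdot,\cdot\ra=\beta_1+\gamma$, where $\beta_1$ is admissible with $\theta=1$. The operators $\Delta^\beta$, $\partial_f$, $\Delta^\gamma$, $n$ commute, and $\Delta^\gamma=-\Delta^{\beta_1}$ on $\cH(W)$. So any product of $r+1$ of them kills $G_r\cH(W)$. They have filtration degrees $0,-1,-2,0$ and leading terms
\[
\Delta^{\beta|W_0}\otimes1,\qquad1\otimes\partial_f,\qquad1\otimes\Delta^\gamma,\qquad1\otimes n .
\]
The leading terms of the Laplacians of $W$ are the Laplacians of $W_0$. By (\ref{tensor}), the left side of (\ref{claim}) lies in the right side.

Conversely, let $v\in G_i\cH(W_0)$ and $g\in G_j\cP(N)$. Choose orthogonal standard subspaces $X,Y\subset W_0$ with $v\in\cP(X)$ and $\dim Y\ge2\dim E$. Since $G$ does not depend on $\gamma$, we may now take $\tilde N$ inside $(X\oplus Y)^\perp$. Then $X$, $Y$, $\tilde N$ are mutually orthogonal for $\la\cdot,\cdot\ra$ and for every admissible form. Regard $g$ as an element of $\cP(\tilde N)$.

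Let $\Delta_1,\Delta_2,\dots$ be a basis of the Laplacians. By Proposition \ref{howe}(ii) there are elements $q_a\in\cP(Y)$ of degree $2|a|$, indexed by multi-indices $a$, such that $q_0=1$ and $\Delta_kq_a=q_{a-e_k}$. Here the right side is $0$ if $a_k=0$. Consider the finite sum
\[
u=\sum_a(-1)^{|a|}\,v\,q_a\,\Delta^ag .
\]
The terms of $\Delta_ku$ cancel in pairs, so $u\in\cH(W)$. Its leading term is $v\otimes g$.

Each of $\Delta^\beta$, $\partial_f$, $n$ acts on $\cP(X)\otimes\cP(Y)\otimes\cP(\tilde N)$ as a sum of operators on single factors. These lower $G$ on the first factor and lower the degree by two on the second. They also lower $G$ on the third, because $\beta|_{\tilde N}$ is a form on $B$. As $\Delta^ag\in G_{j-|a|}$, every summand of $u$ lies in $G_{i+j}$. This proves (\ref{claim}).

A semisimple module with a finite filtration is isomorphic to its associated graded module. So the $(r+1)$-st layer of $V_\lambda$ is the multiplicity space of $S_\lambda E$ in
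\[
\bigoplus_{i+j=r}\big(G_i\cH(W_0)/G_{i-1}\cH(W_0)\big)\otimes\big(G_j\cP(N)/G_{j-1}\cP(N)\big).
\]
Proposition \ref{W0} now gives the formula. The Loewy length is finite because $F$ is finite and $n$ is nilpotent on $W^{\otimes d}$.
\end{proof}

\section{Explicit branching laws}

It remains to evaluate $P_\mu$. Put $A_1=A\cap A^\perp$. Since $Z$ is skew and $ZW\subset A$, we have $ZA_1=0$.

\subsection{Split embeddings}

\begin{df}
The embedding is \emph{split} if $ZA\cap A_1=0$.
\end{df}

This holds if $Z$ is semisimple, in particular if $\g'$ is simple. It holds for every $Z$ if $A$ is non-degenerate or isotropic. For a finite-dimensional space $X$ on which $Z$ acts, put
\[
J(X)=\sum z^\chi(1+t+\dots+t^{p-1}),
\]
summed over the Jordan blocks of $Z$, with $\chi$ the eigenvalue and $p$ the size.

\begin{thm}\label{split}
Let the embedding be split, and put $Y=A/A_1$. If $\dim Y<\infty$, then
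\[
P_\mu=\sum_{\pi,\rho,\sigma,\kappa}c^\mu_{\pi\rho\sigma}\,\dim S_\pi A_1\,\dim S_\rho B\ [S_\sigma Y:Y_\kappa]\ t^{|\rho|+(|\sigma|-|\kappa|)/2}\,J(Y_\kappa).
\]
If $\dim Y=\infty$, take the coefficientwise supremum of this expression over the finite-dimensional non-degenerate subspaces of $Y$ containing $ZY$.
\end{thm}

Here $[S_\sigma Y:Y_\kappa]$ is a classical branching multiplicity, given by Littlewood's rules and their modification rules (see \cite{HTW}). The polynomial $J(Y_\kappa)$ is read off from the character of $Y_\kappa$ restricted to $\CC Z_{\rm ss}\oplus\fsl(2)$, where $\fsl(2)$ contains $n$ and commutes with $Z_{\rm ss}$.

\begin{proof}
Identify $Y$ with a complement of $A_1$ in $A$ containing $ZA$. Since $ZW\subset A$, we can write $Z=Z_0+Z_1+Z_2$ with terms in $Y\wedge Y$, $Y\wedge A_1$ and $A_1\wedge A_1$. As $Y$ is non-degenerate and $ZY\subset Y$, we have $Z_1=0$. Choose a finite-dimensional non-degenerate $Y_0\subset Y$ with $Z_0\in Y_0\wedge Y_0$, and lift $B$ into $Y_0^\perp$. Then $N=Y\oplus A_1\oplus B$, the operator $Z_0$ acts only on $Y$, and $Z_2$ maps $B$ to $A_1$ and kills $A$.

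Take $\gamma$ with radical $A_1\oplus B$. Multiplication by an element of $A_1\otimes E$ commutes with the operators defining $G$. On $\cP(N)$, the operator $Z_2$ is a sum of such multiplications composed with operators $\partial_f$. So we may replace $n$ by $n-Z_2$, the nilpotent part of $Z_0$, without changing $G$. By (\ref{tensor}), $G$ is then the tensor product of the trivial filtration of $\cP(A_1)$, the degree filtration of $\cP(B)$, and the filtration $G$ of $\cP(Y)$.

Let $\dim Y<\infty$. By the remark after Proposition \ref{howe}, the isotypic decomposition of $S_\sigma Y$ splits $F$, with $Y_\kappa$ in degree $j=(|\sigma|-|\kappa|)/2$. This decomposition is $Z$-stable, so by (\ref{G}) the term $G_r$ meets the $Y_\kappa$-component in $\ker n^{r-j+1}$ for $r\ge j$, and in $0$ otherwise. This gives the formula. The case $\dim Y=\infty$ follows by taking unions.
\end{proof}

\noindent{\bf Remark.} For $Z=0$, the contributions of $A_1\oplus B$, of $Y$ and of $M_{\nu\alpha}$ are the branching laws for the types I, II and III of \cite{H}. Their product is \cite[Theorem 3.4]{H}. Two statements of \cite{H}, in its arXiv version, need amendment.

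(a) By Theorem \ref{socle} with $d=1$, general tensor type is equivalent to $Z^2=0$. However, the results of \cite{H} should be read with $Z=0$. Let $V=V'\oplus\CC^2$ and $V_*=V'_*\oplus\CC^2$, and let $Z$ be a nilpotent Jordan block on $\CC^2$. This embedding is of type I. The trivial module $\Lambda^2\CC^2$ lies in the socle of $\Lambda^2V$, whereas \cite[Theorem 4.5]{H} places it in the second layer.

(b) Let $V=V'\oplus\CC^a$ and $V_*=V'_*\oplus\CC^a$, with $Z=0$ and $a\ge2$. Our formula gives $V'$ the multiplicity $a^2-1$ in the socle of $V_{(2),(1)}$, and $1$ in the next layer. The type II formula \cite[Theorem 4.9]{H} gives $a^2$ and $1$, although the total multiplicity is $a^2$ by \cite[2.2.1]{HTW}.

\subsection{Reduction to finite dimension}

Now let the embedding be arbitrary. For a $Z$-stable subspace $X\subset N$, let $\Pi(X)$ be the character of the associated graded space of $(\cP(X),G)$, with $t$ and $z$ as before. Thus $\Pi(N)=\sum_\mu P_\mu s_\mu$, where $s_\mu$ is the character of $S_\mu E$. Define $\Pi^\circ(X)$ in the same way, but omitting the operators $\Delta^\gamma$.

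Write $A=A_1\oplus A_2$. Choose finite-dimensional $U_i\subset A_i$, with $U_2$ non-degenerate and $ZW\subset U_1\oplus U_2$. Choose complements
\begin{gather*}
A_1=U_1\oplus A_0,\qquad A_2=U_2\oplus Y\quad(Y\perp U_2),\\
\ker Z|_N=(A\cap\ker Z)\oplus B_0,\qquad N=(A\oplus B_0)\oplus U_3 .
\end{gather*}
Then $U=U_1\oplus U_2\oplus U_3$ is finite-dimensional and $Z$-stable. Moreover $N=U\oplus Y\oplus A_0\oplus B_0$, and $Z$ kills the last three summands.

\begin{prop}\label{finite}
We have
\[
\Pi(N)=\Pi(U\oplus Y)\cdot\sum_\pi\dim S_\pi A_0\ s_\pi\cdot\sum_\rho t^{|\rho|}\dim S_\rho B_0\ s_\rho .
\]
If $2\dim E\le\dim Y\le\infty$, or if $Q=0$, then
\[
\Pi(U\oplus Y)=\Pi^\circ(U)\cdot\sum_\kappa\dim Y_\kappa\ s_\kappa\cdot\sum_jt^j\operatorname{ch}S^jQ .
\]
For $\dim Y=\infty$, we read $\dim Y_\kappa=\infty$ unless $\kappa$ is empty.
\end{prop}

\begin{proof}
Take $\gamma$ to be the orthogonal sum of a $Z$-invariant form on $U$ extending the form on $U\cap A$, the given form on $Y$, and zero on $A_0\oplus B_0$. The first formula follows from (\ref{tensor}), and so does the second if $Q=0$.

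Otherwise, by taking unions, we may assume $2\dim E\le\dim Y<\infty$. Proposition \ref{howe}(ii) gives $\cP(U\oplus Y)\cong\cP(U)\otimes\cH(Y)\otimes\Sym Q$. For a basis $\zeta_k$ of $Q$, the Laplacians become $\Delta^U_k+\partial/\partial\zeta_k$. The automorphism $\exp(\sum_k\zeta_k\Delta_k^U)$ commutes with $H$, $Z$, $n$ and the $\partial_f$, and it conjugates these Laplacians to $\partial/\partial\zeta_k$. Now apply (\ref{tensor}).
\end{proof}

So for every embedding, the multiplicities in Theorem \ref{main} are obtained from the kernels (\ref{G}) in finitely many finite-dimensional spaces. These are the $S_\mu(U\oplus Y)$ if $\dim Y<\infty$, and the $S_\mu U$ otherwise.

\subsection{Non-split embeddings with blocks of equal size}

Since $ZU\subset A$, there is a Jordan basis of $U$ part of which spans $U\cap A$. To see this, note that the generalized eigenspaces with $\chi\ne0$ lie in $A$. In the nilpotent part, lift a basis of the cokernel of $n$ that is adapted both to the image of $A$ and to the images of the $\ker n^i$.

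Call a block \emph{marked} if it is not contained in $A$. Only its generator then lies outside $A$. Marked blocks are nilpotent, and they have size at least $2$ because $U\cap\ker Z\subset A$.

Assume that all marked blocks have the same size $m+1$. If $E^-=0$, which suffices for the modules $V_{\lambda^+,\emptyset}$, only the blocks in $U^+$ need be considered. Extend $n$ blockwise to an $\fsl(2)$-triple $e,h,n$. Then $U=(C_m\otimes L)\oplus U'$ with $U'\subset A$, and
\[
S_\mu U=\bigoplus_\kappa S_\kappa(C_m)\otimes X_{\mu\kappa},\qquad X_{\mu\kappa}=\Hom_H\big(S_\mu E,\,S_\kappa(L\otimes E)\otimes\cP(U')\big),
\]
where $\kappa$ now runs over ordinary partitions.

For $d=|\kappa|$ and $s\ge0$, let $\mathcal C(\kappa,s)$ be the set of configurations for
\[
\Lambda=(md+s,\kappa_1,\kappa_2,\dots),\qquad\tau^0=(d^{m+1},s).
\]
For $\tau\in\mathcal C(\kappa,s)$ put $j(\tau)=\sum_i\max(\tau^1_i-s,0)$.

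\begin{thm}\label{fermi}
Under this assumption, the coefficient of $s_\mu$ in $\Pi^\circ(U)$ is
\[
\sum_{\kappa}\ \sum_{s\ge0}\ \sum_{\tau\in\mathcal C(\kappa,s)}\ \sum_{p,\chi}\ [D_\tau\otimes(X_{\mu\kappa})_\chi:C_p]\ z^\chi\,t^s\,(1-t^{p+j(\tau)+1}).
\]
\end{thm}

\begin{proof}
Without the Laplacians, $F_s\subset S_\mu U$ consists of the elements of degree at most $s$ in the generators of the marked blocks. So $F_s$ is $h$-stable and $eF_s\subset F_{s+1}$. We claim that
\begin{equation}\label{sl2}
G_r=\bigoplus_ie^i(F_{r-i}\cap\ker n).
\end{equation}
Let $v\in F_{r-i}\cap\ker n$ be a weight vector. Then $n^ke^iv\in\CC e^{i-k}v\subset F_{r-k}$ for $k\le i$, and $n^ke^iv=0$ for $k>i$. So $e^iv\in G_r$. Conversely, write a weight vector of $G_r$ as $u=\sum_{i\le k}e^iv_i$, with weight vectors $v_i\in\ker n$ and $e^kv_k\ne0$. Then $n^ku$ is a non-zero multiple of $v_k$, so $v_k\in F_{r-k}$. Subtracting $e^kv_k$ and using induction proves (\ref{sl2}).

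By Lemma \ref{jordan} below, $F_s\cap\ker n$ has a basis with one vector of weight $-p-j(\tau)$ for each summand $C_p$ of each $D_\tau\otimes X_{\mu\kappa}$. This vector generates an $\fsl(2)$-module of dimension $p+j(\tau)+1$. By (\ref{sl2}) it contributes $t^s(1+t+\dots+t^{p+j(\tau)})$ to $\sum_r t^r\dim G_r$. Multiply by $1-t$, and keep track of the eigenvalues of $Z$.
\end{proof}

The proof of the lemma uses the specialization filtration of Feigin and Stoyanovsky \cite{FS} (see also \cite{AK}). It is applied to rational functions modelled on the weight functions of Schechtman and Varchenko \cite{SV}. The tableau count adapts \cite[Lemma 1]{K}.

\begin{lemma}\label{jordan}
As a module over $\CC h\oplus\CC n$, the space $F_sS_\kappa(C_m)$ is the direct sum over $\tau\in\mathcal C(\kappa,s)$ of the modules $D_\tau$, with all weights lowered by $j(\tau)$.
\end{lemma}

\begin{proof}
Realize $C_p$ as the polynomials of degree at most $p$, with $n=d/dx$ and $hx^i=(2i-p)x^i$. Realize $S_\kappa(C_m)$ as the space of $GL(\ell)$-highest vectors of weight $\kappa$ in $\Sym(C_m\otimes\CC^\ell)$, for large $\ell$. Its elements are polynomials $f$ in $d$ variables, $\kappa_c$ of them of colour $c$, that are symmetric in each colour and have degree at most $m$ in each variable. The highest weight condition is the following. Given $\kappa_{c-1}+1$ variables of colour $c-1$ and $\kappa_c-1$ of colour $c$, the values of $f$ over all ways of recolouring one variable from $c-1$ to $c$ sum to zero. We have $f\in F_s$ if and only if no monomial of $f$ has more than $s$ exponents equal to $m$.

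\emph{Step 1: rational functions.} Take $d_c=\kappa_c+\kappa_{c+1}+\cdots$ variables of \emph{level} $c$. Let $\Gamma$ be a family of injections from level $c+1$ to level $c$, for all $c$. It arranges the variables in chains starting at level $1$. Colour each variable of level $1$ by the length of its chain, and let $f_\Gamma$ be the resulting value of $f$. Put
\[
\hat f=\sum_\Gamma f_\Gamma\prod_{x\text{ of level}>1}(\Gamma(x)-x)^{-1}.
\]
This function is symmetric in each level, and $f\mapsto\hat f$ commutes with translations. The map is injective: multiplying by the denominator of one $\Gamma$ and identifying the variables along its chains returns $f_\Gamma$. For a variable $x$ of level $c>1$ we have $\hat f=O(x^{-2})$ as $x\to\infty$. Indeed, only the terms in which $x$ ends a chain contribute to the coefficient of $x^{-1}$, and they cancel by the highest weight condition.

\emph{Step 2: specialization.} For a configuration $\tau$, obtain $\hat f|_\tau$ by identifying the variables of each level $c$ in groups whose sizes are the parts of $\tau^c$. It has one variable for each part. Order the configurations totally, so that the order refines componentwise dominance and $j$ is weakly increasing. This is possible because $a\mapsto\max(a-s,0)$ is convex. Filter $F_s$ by the subspaces
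\[
F_s^\tau=\{f\in F_s\mid\hat f|_{\tau'}=0\text{ for all }\tau'>\tau\}.
\]

Let $f\in F_s^\tau$, and let $y,y'$ be the variables of two parts $a\ge b$. If their levels are adjacent, each $\Gamma$ has at most $b$ links between the two groups. So $\hat f|_\tau$ has a pole of order at most $b$ at $y=y'$.

If their levels are equal, $\hat f|_\tau$ has a zero of order at least $2b$ there. To see this, set $i$ of the $a+b$ variables equal to $y'+\epsilon$ and the rest equal to $y'$, keeping the other groups generic. Expansion in power sums shows that the coefficient of $\epsilon^k$ is a polynomial in $i$ of degree at most $k$. It vanishes at the $2b$ values $0\le i<b$ and $a<i\le a+b$, since these specializations strictly dominate $\tau$. So it vanishes identically for $k<2b$.

Therefore $\hat f|_\tau=g\Theta$ with $g$ a polynomial, where
\[
\Theta=\prod_{\text{equal levels}}(y-y')^{2\min(a,b)}\prod_{\text{adjacent levels}}(y-y')^{-\min(a,b)} .
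\]
In the variable of a part $a$ of level $c$, the degree of $\hat f|_\tau$ is at most $-2a$ for $c>1$, and at most $am-\max(a-s,0)$ for $c=1$. Subtracting the degree of $\Theta$ shows that $g$ has degree at most $p^c_a$ in this variable. Also $g$ is symmetric in the variables of equal parts of each level. So $f\mapsto g$ embeds the $\tau$-th layer of $F_s$ in $D_\tau$, compatibly with $n$. For homogeneous $f$,
\begin{gather*}
\deg g=\deg f-\sum_{c>1}d_c-\deg\Theta,\\
\sum_{c,a}k_a^cp_a^c=md-j(\tau)-2\sum_{c>1}d_c-2\deg\Theta .
\end{gather*}
Hence the weight of $g$ exceeds that of $f$ by $j(\tau)$.

\emph{Step 3: counting.} Deleting the first row is a bijection from the semistandard tableaux of shape $\Lambda$ and content $\tau^0$ to those of shape $\kappa$ with entries in $\{2,\dots,m+2\}$ and at most $s$ entries $m+2$. The number of the latter is $\dim F_s$. By Proposition \ref{KR}, all the embeddings of Step 2 are onto.

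\emph{Step 4: splitting.} We split the filtration inductively. Lift the highest vector of a summand $C_p$ of the $\tau$-th layer to a vector $v$ of weight $p-j(\tau)$. Then $n^{p+1}v$ lies in the sum of the earlier layers. In an earlier $D_{\tau'}$ its component has $\fsl(2)$-weight
\[
-p-2-j(\tau)+j(\tau')\le-p-2,
\]
so it lies in the image of $n^{p+1}$. We can thus correct $v$ by earlier layers so that $n^{p+1}v=0$. This splits the filtration.
\end{proof}

\noindent{\bf Example.} Let $V=V'\oplus\la x_0,x_1,x_2\ra$ and $V_*=V'_*\oplus\la x_0^*,x_1^*,x_2^*\ra$. Use the standard pairing, except that $x_2$ pairs to $1$ with every vector of the standard basis of $V'_*$. Take $Z=x_1\otimes x_2^*+x_0\otimes x_1^*$. This embedding is neither split nor of general tensor type, and $N^+$ is one marked block of size $3$. For $\kappa=(2)$, the configuration $\tau^1=(2)$ has $p+j=4$ for all $s$. The configuration $\tau^1=(1,1)$ contributes for $s\ge1$, with $p+j=0$. So the trivial module occurs in the successive layers of $S^2V$ with multiplicities $1,2,1,1,1$.

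\section{Appendix}

The table gives $E'$. The module $R$ is determined by $R\oplus Q\cong Q'$, where $Q'$ is $E'^+\otimes E'^-$, $S^2E'$ or $\Lambda^2E'$ for $\g'$ linear, orthogonal or symplectic. Hence $R$ is a sum of tensor products, symmetric squares and exterior squares of $E$ or $E^\pm$. The identities of Cauchy and Littlewood therefore express $M_{\nu\alpha}$ through Littlewood--Richardson coefficients.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\g'$ & $\g$ & $\s V$ & $E'$\\
\hline
$\gl,\fsl$ & $\gl,\fsl$ & $kV'\oplus lV'_*$ & $E'^+=kE^+\oplus lE^-,\quad E'^-=lE^+\oplus kE^-$\\
$\so,\fsp$ & $\gl,\fsl$ & $kV'$ & $kE^+\oplus kE^-$\\
$\gl,\fsl$ & $\so,\fsp$ & $kV'\oplus kV'_*$ & $E'^+=E'^-=kE$\\
$\so,\fsp$ & $\so,\fsp$ & $kV'$ & $kE$\\
\hline
\end{tabular}
\end{center}

\end{document}
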